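# Removing the Angle Filter Function of Two-Qubit Gates in Ion Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fluctuating motional-mode frequencies cause displacement and angle errors in Mølmer-Sørensen gates, each described by a filter function. Existing pulse designs reduce the angle filter function over a frequency band or cancel its static limit. Here, we give closed-form pulses for which it is exactly zero at every frequency, in a chain of any length and with independent noise on every mode. We also suppress the full gate error to any order in slow time-varying noise, with a pulse length polynomial in the order. For a single mode, removing the angle filter function costs no time, drive energy, or displacement error, and we determine the minimum pulse area for static robustness of any even order to within a factor of two. All results are analytic.

## I. Introduction

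A scalable trapped-ion quantum computer needs two-qubit gates that stay accurate as ions are added. Errors near $10^{-4}$ have been reached with two ions [1]. In longer chains the gate couples to many motional modes, and fluctuations of their frequencies can dominate the error budget [2].

The Mølmer-Sørensen (MS) gate [3] steers the modes around spin-dependent loops in phase space. Mode-frequency noise keeps the loops from closing, which gives a displacement error. It also changes their area, which gives an angle error.

Amplitude [4], phase [5, 6], frequency [7], and multitone [8] modulation, as well as adiabatic ramps [1, 9, 10], suppress the displacement error. Fewer methods protect the angle. Blümel *et al.* [11] cancel its derivatives with respect to *static* offsets to any order, using numerically computed pulses that differ between the ions. Ruzic *et al.* [12] and Jia *et al.* [13] cancel its first derivative with respect to an offset common to all modes.

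The response to *time-varying* noise is described by filter functions (FFs). The displacement FF can be suppressed to high order at low frequencies [5, 6]. Kang *et al.* [2] introduced the angle FF, showed that it dominates for slow noise, and reduced both FFs by optimizing frequency-modulated (FM) pulses. The pulses of Ref. [13] make the angle FF fall more steeply at low frequencies. To our knowledge, no earlier design removes it at all frequencies in a general chain, or suppresses the total error to arbitrary order in time-varying noise.

We construct pulses that do both. In Sec. II we show that the angle FF vanishes when the two ions displace each mode in orthogonal directions. In Sec. III we meet this condition in an arbitrary chain and extend the protection to any order. In Sec. IV we compare the required resources with those of all other pulses on a single mode. Section V discusses limitations, and the appendices contain the longer derivations.

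## II. MS Gate and Filter Functions

### A. MS-gate errors

We use the Lamb-Dicke and rotating-wave model of Ref. [2], but give each ion $j=1,2$ its own complex drive $g_j(t)$ on $0\le t\le\tau$. The carrier Rabi frequency is $|g_j|$. The Hamiltonian is

$$
\hat H=i\sum_{k,j}\hat\sigma^x_j\left[\dot\alpha_{kj}e^{i\varphi_k}\hat a_k^\dagger-\text{h.c.}\right],\qquad
\alpha_{kj}(t)=\frac{\eta_{kj}}2\int_0^t g_j(t')e^{i\omega_kt'}dt'. \tag{1}
$$

Here $\eta_{kj}$ is the Lamb-Dicke parameter, $\omega_k$ is the nominal frequency of mode $k$, and $\delta_k(t)=\dot\varphi_k(t)$ is its fluctuation. We call a pulse *shared* if $g_1=g_2$. The FM pulses of Ref. [2] are shared.

The Magnus series ends at second order, so the final displacements and the $XX$ rotation angle are exactly

$$
\beta_{kj}=\int_0^\tau\dot\alpha_{kj}e^{i\varphi_k}dt,\qquad
\Theta=\sum_k\operatorname{Im}\int_0^\tau\! dt\int_0^t\! dt'\,K_k(t,t')\,e^{i[\varphi_k(t)-\varphi_k(t')]}, \tag{2}
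$$

where $K_k(t,t')=\dot\alpha_{k1}(t)\dot\alpha_{k2}^*(t')+\dot\alpha_{k2}(t)\dot\alpha_{k1}^*(t')$. The gate error is $\mathcal E=\mathcal E_\alpha+\mathcal E_\Theta$, with

$$
\mathcal E_\alpha=\sum_{k,j}(2\bar n_k+1)|\beta_{kj}|^2,\qquad \mathcal E_\Theta=\left(\Theta-\frac\pi4\right)^2. \tag{3}
$$

For thermal occupations $\bar n_k$, $\mathcal E$ is an upper bound on the process infidelity at any noise strength (Appendix A).

We call a pulse a *gate* if $\mathcal E=0$ without noise. After an integration by parts in Eq. (2), this means

$$
\alpha_{kj}(\tau)=0,\qquad 2\sum_k\operatorname{Im}\int_0^\tau\alpha_{k1}^*\dot\alpha_{k2}\,dt=\frac\pi4. \tag{4}
$$

### B. Robustness to time-varying mode-frequency fluctuations

The drive adds $|\hat\sigma_1^x\alpha_{k1}+\hat\sigma_2^x\alpha_{k2}|^2$ phonons to mode $k$. The coefficient of $\hat\sigma_1^x\hat\sigma_2^x$ in this number is

$$
m_k(t)=2\operatorname{Re}\left[\alpha_{k1}(t)\alpha_{k2}^*(t)\right]. \tag{5}
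$$

Appendix A shows that every gate obeys

$$
\left|\Theta-\frac\pi4+\sum_k\int_0^\tau\delta_k\,m_k\,dt\right|\le\frac12\sum_k\ell_{k1}\ell_{k2}\max_{t,t'}|\varphi_k(t)-\varphi_k(t')|^2, \tag{6}
$$

where $\ell_{kj}=\int|\dot\alpha_{kj}|dt$. A static version of the linear term appears in Ref. [14].

Suppose that $\delta_k=r_k\delta(t)$, where $\delta$ has power spectral density $S_\delta(f)$. To leading order, each mean error is $\int df\,S_\delta(f)F(f)/(2\pi f)^2$, with

$$
F_\alpha(f)=\sum_{k,j}(2\bar n_k+1)r_k^2\left|\int_0^\tau\dot\alpha_{kj}e^{2\pi ift}dt\right|^2,\qquad
F_\Theta(f)=(2\pi f)^2\left|\sum_kr_k\int_0^\tau m_ke^{2\pi ift}dt\right|^2. \tag{7}
$$

For FM gates at $\bar n_k=0$, these are the FFs of Ref. [2].

We call a gate *orthogonal* if $m_k(t)=0$ for all $k$ and $t$. By Eq. (6), this is necessary and sufficient for the linear response of $\Theta$ to vanish for every set of waveforms $\delta_k(t)$. An orthogonal gate has $F_\Theta\equiv0$. Its angle error is of fourth order in the noise amplitude, whatever the spectrum and the correlations between modes.

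### C. Limits of pulse design

A shared pulse cannot be orthogonal. Appendix A shows that a shared gate with $|g_j|\le\Omega$ has static sensitivities

$$
\sum_k\left|\frac{\partial\Theta}{\partial\delta_k}\right|\ge\frac{\pi^2}{8\Omega^2\tau\sum_k|\eta_{k1}\eta_{k2}|}. \tag{8}
$$

This quantifies an obstruction noted in Ref. [11]. Shared pulses can only cancel the $m_k$ of different modes against each other [12, 13], which requires correlated noise.

Two further limits apply to all gates. First, $F_\alpha$ cannot vanish identically when all $r_k\ne0$, because every $\dot\alpha_{kj}$ would then vanish. Second, the quadratic response of $\Theta$ cannot vanish for all noise waveforms (Appendix A). A fourth-order angle error is therefore the best possible for an unrestricted spectrum.

## III. Pulse Design for Ion Chains

### A. Removing the angle FF

Choose a nondegenerate *bus* mode $b$ that couples to both ions, and call the other modes spectators. Define

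$$
\bar\eta=\sqrt{|\eta_{b1}\eta_{b2}|},\qquad \nu_k=\omega_k-\omega_b,\qquad t_s=\sum_{k\ne b}\frac{\pi}{|\nu_k|}.
$$

We drive the bus on resonance with real envelopes $\dot x$ and $\dot y$, a quarter cycle apart:

$$
g_1=\frac2{\bar\eta}\,\dot x(t)e^{-i\omega_bt},\qquad g_2=\pm\frac{2i}{\bar\eta}\,\dot y(t)e^{-i\omega_bt}. \tag{9}
$$

The sign is that of $\eta_{b1}\eta_{b2}$, and $x(0)=y(0)=0$. With $\rho_{k1}=\eta_{k1}/\bar\eta$ and $\rho_{k2}=\pm\eta_{k2}/\bar\eta$,

$$
\dot\alpha_{k1}=\rho_{k1}\dot x\,e^{i\nu_kt},\qquad \dot\alpha_{k2}=i\rho_{k2}\dot y\,e^{i\nu_kt},\qquad \rho_{b1}\rho_{b2}=1. \tag{10}
$$

We build the pulse from nonoverlapping segments, each acting on *one* ion. Writing $\tilde w(\nu)=\int w(t)e^{i\nu t}dt$, we require each segment envelope $w$ to satisfy

$$
\tilde w(\nu_k)=0\qquad\text{for all }k\ne b. \tag{11}
$$

These rules make every $m_k$ vanish. For the bus, $\alpha_{b1}$ is real and $\alpha_{b2}$ is imaginary. For a spectator, $\alpha_{k1}$ is zero outside the segments of ion 1 and $\alpha_{k2}$ is zero outside those of ion 2, so their product is always zero.

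Rectangular loops made of alternating displacements of a single mode go back to Milburn *et al.* [15] and Ref. [3]. What we add is that, combined with Eq. (11), they remove the linear response of the angle for all modes of a chain at once.

An explicit envelope follows from input shaping [16], which is closely related to the concatenation of Ref. [5]. Fix an integer $M\ge0$. Start from a square pulse of unit area and length $T_0$. For each spectator, apply $M+1$ times the map

$$
w(t)\mapsto\tfrac12\left[w(t)+w(t-\pi/|\nu_k|)\right].
$$

The result has unit area and length $T=T_0+(M+1)t_s$. It satisfies $0\le w\le1/T_0$ and

$$
|\tilde w(\nu)|=\left|\frac{\sin(\nu T_0/2)}{\nu T_0/2}\right|\prod_{k\ne b}\left|\cos\frac{\pi\nu}{2\nu_k}\right|^{M+1}, \tag{12}
$$

so Eq. (11) holds. We alternate the two ions with binomial weights:

$$
\dot x(t)=s\sum_{n=0}^{M+1}(-1)^n\binom{M+1}{n}w(t-2nT),\qquad \dot y(t)=\dot x(t-T),\qquad s^2=\frac\pi4\binom{2M+2}{M+1}^{-1}. \tag{13}
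$$

Finally, for a Rabi-frequency limit $\Omega$, we set $T_0=2s\max_n\binom{M+1}{n}/(\bar\eta\Omega)$.

**Result 1.** *For any number of modes, any $M\ge0$, and any $\Omega>0$, Eqs. (9) and (13) define an orthogonal gate with $|g_j|\le\Omega$ and*

$$
F_\Theta(f)=0\ \text{ for all } f,\qquad F_\alpha(f)=O(f^{2M+2}),\qquad
\tau\le2(M+2)\left[\frac{\sqrt\pi}{\bar\eta\Omega}+(M+1)t_s\right]. \tag{14}
$$

To prove this, note first that the spectators close after every segment. The bus closes because the weights sum to zero.

Only the bus contributes to the angle in Eq. (4), since $\alpha_{k1}^*\dot\alpha_{k2}=0$ for a spectator. During segment $n$ of ion 2, $x$ is constant and equals the partial sum $s(-1)^n\binom Mn$. Vandermonde's identity then gives

$$
\Theta=2\int x\dot y\,dt=2s^2\sum_n\binom Mn\binom{M+1}n=s^2\binom{2M+2}{M+1}=\frac\pi4.
$$

The choice of $T_0$ ensures $|g_j|\le\Omega$. Because $s^2\sum_n\binom{M+1}n^2=\pi/4$, we have $T_0\le\sqrt\pi/(\bar\eta\Omega)$, which bounds $\tau=2(M+2)T$.

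With $\nu_k'=\nu_k+2\pi f$, Eq. (7) becomes

$$
F_\alpha(f)=s^2\sum_k(2\bar n_k+1)r_k^2(\rho_{k1}^2+\rho_{k2}^2)\,|2\sin\nu_k'T|^{2M+2}\,|\tilde w(\nu_k')|^2. \tag{15}
$$

At $f=0$, the sine gives the bus term a zero of order $2M+2$, and Eq. (12) does the same for each spectator. This completes the proof.

The construction needs neither an optimization nor a measured noise spectrum. For $N$ modes spaced by at least $\Delta\omega$, the spectator overhead obeys $t_s\le(2\pi/\Delta\omega)(1+\ln N)$.

### B. Robustness to any order in time-varying fluctuations

The FFs describe only the linear response. We now bound the exact error for independent fluctuations that satisfy

$$
\left|d^n\delta_k/dt^n\right|\le\varepsilon^{n+1},\qquad n=0,\dots,M. \tag{16}
$$

By Bernstein's inequality [17], this includes all waveforms whose amplitude and angular frequencies are at most $\varepsilon$.

The idea is to make every segment act as if it were an instantaneous kick at the *same* time $t_0=\tau/2$. We use five consecutive segments,

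$$
\dot x=\sqrt{\pi/8}\,(w_1+w_3+w_5),\qquad \dot y=\sqrt{\pi/8}\,(w_2+w_4).
$$

For every polynomial $p$ of degree at most $M$, we require

$$
\begin{gathered}
\int(w_1+w_5)\,p\,dt=\int w_2\,p\,dt=p(t_0),\qquad \int w_3\,p\,dt=\int w_4\,p\,dt=-p(t_0),\\
\int w_n\,p\,e^{i\nu_kt}dt=0\qquad(k\ne b,\ n=1,\dots,5).
\end{gathered}\tag{17}
$$

Let $\Lambda$ be the largest $L^1$ norm among $w_1+w_5$, $w_2$, $w_3$, and $w_4$, and let $R=\sum_{k,j}(2\bar n_k+1)\rho_{kj}^2$.

**Result 2.** *Every real solution of Eq. (17) is an orthogonal gate. For all noise obeying Eq. (16), its exact error satisfies*

$$
\mathcal E\le3R^2\Lambda^4\,(\varepsilon\tau/2)^{2M+2}. \tag{18}
$$

*For every $M\ge1$ and $\Omega>0$, there is a solution with $|g_j|\le\Omega$ and*

$$
\Lambda\le(M+2)\sqrt{8(M+1)},\qquad \tau\le16(M+1)^4\max\left(t_s,\frac{\sqrt{8\pi}}{\bar\eta\Omega}\right). \tag{19}
$$

The proof is in Appendix B. Static stabilization [11] cancels powers of $\delta_k$, and FF design [2, 5] addresses terms linear in $\delta_k$ and its time derivatives. Equation (18) covers both, together with mixed terms such as $\delta_k\dot\delta_k$, in the displacement and in the angle.

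## IV. Comparison of Pulse Resources

In this section we keep a single mode with $\eta_1=\eta_2=\eta$ and drop the index $k$. We measure the drive by its root-mean-square area $A$, defined by

$$
A^2=\frac{\eta^2\tau}{2}\sum_j\int_0^\tau|g_j|^2dt=2\tau\sum_j\|\dot\alpha_j\|^2, \tag{20}
$$

where $\|\cdot\|$ is the $L^2$ norm. An FM pulse has $A=\eta\Omega\tau$. At fixed $\tau$, $A^2$ is proportional to the drive energy.

### A. Comparison under time-varying fluctuations

Without spectators, both ions can be driven at once. Given any shared pulse with $\alpha_1=\alpha_2=x+iy$, we define its *split* version by

$$
\alpha_1=\sqrt2\,x,\qquad \alpha_2=i\sqrt2\,y. \tag{21}
$$

The split pulse has $m(t)=0$ and the same $|g_1|^2+|g_2|^2$ at every instant. Its peak Rabi frequency is larger by at most $\sqrt2$.

**Result 3.** *(a) Splitting preserves the noiseless angle. For noise of any strength whose distribution is symmetric under $\varphi\to-\varphi$,*

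$$
\langle\mathcal E\rangle_{\rm split}=\langle\mathcal E\rangle_{\rm shared}-\tfrac14\left\langle(\Theta[\varphi]-\Theta[-\varphi])^2\right\rangle_{\rm shared}. \tag{22}
$$

*(b) For any gate, shared or not, and any noise spectrum, there is an orthogonal gate with the same $\tau$ and $A$ whose leading-order mean displacement error is no larger.*

The proof is in Appendix C. Part (a) applies to all zero-mean Gaussian noise and to every shared single-mode design, including FF-optimized FM pulses [2] and adiabatic gates [1, 9, 10]. By Eq. (8), the improvement is strict for weak, slow noise.

Part (b) shows that the angle FF need never be traded against the displacement FF. This lets us solve the design problem exactly for white noise, $S_\delta=\Gamma$. Over all gates with given $\tau$ and $A\ge\pi$, the minimum leading-order error is

$$
\langle\mathcal E\rangle_{\min}=(2\bar n+1)\Gamma Q_*,\qquad Q_*=\frac{\tau}{4\pi^2}\left(A^2-\sqrt{A^4-\pi^4}\right). \tag{23}
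$$

It is attained by $\alpha_1=\operatorname{Re}z$ and $\alpha_2=i\operatorname{Im}z$, where

$$
z(t)=\sqrt{2Q_*/\tau}\,\sin(\pi t/\tau)\,e^{i\pi t/(4Q_*)}. \tag{24}
$$

For comparison, the standard gate $\alpha_j=(1-e^{2\pi it/\tau})/4$ has $A=\pi$. At $\bar n=0$ its error is $\Gamma\int(2|\alpha_1|^2+m^2)dt=11\Gamma\tau/32$, whereas the minimum is $\Gamma\tau/4$.

### B. Comparison under static offsets

Kang *et al.* [2] asked whether the static derivatives of the angle can be removed with reasonable $\tau$ and $\Omega$. The methods of Ref. [11] remove them numerically, at increased power. We bound the minimum cost from both sides.

**Result 4.** *Let $M$ be even. Let $A_M$ be the infimum of $A$ over gates for which both $\beta_j$ and $\Theta-\pi/4$ are $O(\delta^{M+1})$ under a static offset $\delta$. Then*

$$
\frac\pi2(M+1)(M+3)\le A_M^2\le2\pi(M+1)(M+2), \tag{25}
$$

*and an orthogonal gate meets the upper bound. If only $\beta_j=O(\delta^{M+1})$ is required, the infimum of $A^2$ lies between $\pi(M+3/2)$ and $2\pi(M+2)$.*

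The proof is in Appendix D. The necessary area thus grows as $\sqrt M$ for the displacement alone, and as $M$ once the angle is included.

The lower bound extends to chains. A gate with $|g_j|\le\Omega$ that is robust to even order $M$ in each mode frequency separately must have

$$
\Omega^2\tau^2\sum_k|\eta_{k1}\eta_{k2}|\ge\frac\pi2(M+1)(M+3). \tag{26}
$$

The pulse length in Result 2 must therefore grow at least linearly in $M$.

## V. Outlook and Conclusion

Our results hold within the model of Eq. (1), which omits heating, intensity noise, carrier coupling, and corrections to the Lamb-Dicke approximation. They have not been tested experimentally or by simulation. The pulses also need separate control of the motional phase on each ion. A static error $\chi$ in the relative phase leaves $m_b=-2xy\sin\chi$, so $F_\Theta$ returns at order $\chi^2$.

In a chain, exact cancellation with our pulses takes extra time. Result 1 gives $\tau=\sqrt{8\pi}/(\bar\eta\Omega)+4t_s$ for $M=0$ and $\tau=\sqrt{24\pi}/(\bar\eta\Omega)+12t_s$ for $M=1$. For illustrative values $\bar\eta\Omega=2\pi\times5$ kHz and $t_s=25\ \mu$s, these are about 260 and 580 $\mu$s, compared with 180 $\mu$s in the experiment of Ref. [2]. The net benefit on a given device therefore depends on its other error sources.

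Equation (19) establishes polynomial scaling, but its constants are too large for direct use. Since Eq. (17) is linear in the envelopes, shorter pulses can be sought by linear programming. The optimal exponent of $M$ in a chain lies between 1 and 4 and remains open.

In summary, the angle FF of the MS gate can be removed at all frequencies and for every mode of a chain. For slow noise, the remaining error can be suppressed to any order. For a single mode, orthogonal gates minimize the leading-order error for every noise spectrum at fixed time and drive energy.

## APPENDIX A: DERIVATIONS OF THE ANGLE RESPONSE

**Infidelity.** Let $\Delta\Theta=\Theta-\pi/4$, and let $\hat D_k$ be the displacement operator of mode $k$. The process fidelity is the thermal average $\langle\hat B^\dagger\hat B\rangle$, where

$$
\hat B=\frac14\sum_{s_1,s_2=\pm1}e^{is_1s_2\Delta\Theta}\prod_k\hat D_k(s_1\beta_{k1}+s_2\beta_{k2}).
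$$

Using $\langle\hat D_k(\beta)\rangle=e^{-(\bar n_k+1/2)|\beta|^2}$ and convexity of the exponential,

$$
\langle\hat B^\dagger\hat B\rangle\ge(\operatorname{Re}\langle\hat B\rangle)^2\ge e^{-\mathcal E_\alpha}\cos^2\Delta\Theta\ge1-\mathcal E.
$$

**Equation (6).** The part of Eq. (2) linear in $\varphi_k$ is $\iint_{t>t'}\operatorname{Re}K_k\,[\varphi_k(t)-\varphi_k(t')]$. Since $\operatorname{Re}K_k$ is symmetric in its arguments, the coefficient of $\varphi_k(t)$ is

$$
\left(\int_0^t-\int_t^\tau\right)\operatorname{Re}K_k(t,t')\,dt'=2\operatorname{Re}\left[\dot\alpha_{k1}\alpha_{k2}^*+\dot\alpha_{k2}\alpha_{k1}^*\right]=\dot m_k,
$$

where we used $\alpha_{kj}(\tau)=0$. Integration by parts gives $-\int\delta_km_k\,dt$. The remainder is bounded using $|e^{i\phi}-1-i\phi|\le\phi^2/2$ and $\iint_{t>t'}|K_k|\le\ell_{k1}\ell_{k2}$.

**Equation (8).** For a shared gate, write $\alpha_{kj}=\eta_{kj}u_k$, so that $\|\dot u_k\|\le\Omega\sqrt\tau/2$. Equation (6) gives $|\partial\Theta/\partial\delta_k|=2|\eta_{k1}\eta_{k2}|\|u_k\|^2$. Applying the Cauchy-Schwarz inequality twice to Eq. (4),

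$$
\frac\pi4\le\Omega\sqrt\tau\sum_k|\eta_{k1}\eta_{k2}|\|u_k\|\le\Omega\sqrt\tau\left(\sum_k|\eta_{k1}\eta_{k2}|\right)^{1/2}\left(\frac12\sum_k\left|\frac{\partial\Theta}{\partial\delta_k}\right|\right)^{1/2}.
$$

Squaring gives Eq. (8).

**Quadratic response.** Take $\varphi_k=a\cos(\nu t+\psi)$ for all $k$. The quadratic term of $\Theta$, averaged over $\psi$, is

$$
-\frac{a^2}2\sum_k\iint_{t>t'}\operatorname{Im}K_k\,[1-\cos\nu(t-t')].
$$

By the Riemann-Lebesgue lemma, this tends to $-\pi a^2/8$ as $\nu\to\infty$. It is therefore nonzero for some $\nu$ and $\psi$.

## APPENDIX B: ROBUSTNESS TO ARBITRARY ORDER

### 1. Error bound

A constant added to $\varphi_k$ does not change $\mathcal E$, so we set $\varphi_k(t_0)=0$. By Faà di Bruno's formula, the $(M+1)$th derivative of $e^{i\varphi_k}$ has one term for each partition of a set of $M+1$ elements. There are at most $(M+1)!$ partitions, and Eq. (16) bounds each term by $\varepsilon^{M+1}$. Hence $e^{i\varphi_k}$ differs from its degree-$M$ Taylor polynomial about $t_0$ by at most

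$$
\zeta=(\varepsilon\tau/2)^{M+1}.
$$

For a fixed mode $k$, define $Z_n=\int w_ne^{i\nu_kt+i\varphi_k}dt$. Let $I=1$ for the bus and $I=0$ for a spectator. Applying Eq. (17) to the Taylor polynomial gives

$$
|Z_1+Z_5-I|,\quad|Z_2-I|,\quad|Z_3+I|,\quad|Z_4+I|\ \le\ \Lambda\zeta. \tag{B1}
$$

Thus $|\beta_{kj}|\le2\sqrt{\pi/8}\,|\rho_{kj}|\Lambda\zeta$, and $\mathcal E_\alpha\le(\pi/2)R\Lambda^2\zeta^2$.

Because the segments do not overlap, the double integral in Eq. (2) factorizes. Apart from a factor $(\pi/8)\rho_{k1}\rho_{k2}$, a segment $n$ on ion 2 and a segment $n'$ on ion 1 contribute $\operatorname{sgn}(n-n')\operatorname{Re}(Z_nZ_{n'}^*)$. The angle from mode $k$ is therefore

$$
\Theta_k=\frac\pi8\rho_{k1}\rho_{k2}\operatorname{Re}\left[(Z_2+Z_4)(Z_1-Z_5)^*+(Z_4-Z_2)Z_3^*\right]. \tag{B2}
$$

The first product has modulus at most $2\Lambda^2\zeta$. For the second, write

$$
(Z_4-Z_2)Z_3^*-2I=(Z_4-Z_2+2I)Z_3^*-2I(Z_3^*+I).
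$$

This has modulus at most $2\Lambda^2\zeta+2\Lambda\zeta\le4\Lambda^2\zeta$, since $\Lambda\ge1$.

Summing over modes with $\sum_k|\rho_{k1}\rho_{k2}|\le R/2$ gives $|\Theta-\pi/4|\le(3\pi/8)R\Lambda^2\zeta$. Equation (18) follows because $R\ge2$ and $\pi/4+(3\pi/8)^2<3$.

Setting $\varepsilon=0$ shows that the pulse is a gate. It is orthogonal because Eq. (17) includes Eq. (11).

### 2. Segments of bounded amplitude

Set $T_0=\max(t_s,\sqrt{8\pi}/(\bar\eta\Omega))$, $h=4(M+1)T_0$, and $q=\lfloor M/2\rfloor$. We measure time from $t_0$.

**Elementary kick.** Let $w$ be the envelope of Eq. (12) with each spectator map applied once, and let $G=|\tilde w|^2$. Then $0\le G\le1$, $1-G=O(\nu^2)$, and $G$ has at least a double zero at each spectator detuning. We sharpen $G$ in the manner of Ref. [18], using

$$
P(z)=\sum_{l=q+1}^{2q+1}\binom{2q+1}{l}z^l(1-z)^{2q+1-l}.
$$

This polynomial has $P=O(z^{q+1})$ and $1-P=O((1-z)^{q+1})$. It is also a binomial tail probability, so on $[0,1]$ it obeys $0\le P\le1$ and $P\le(2q+1)z/(q+1)\le2z$.

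Define $\kappa(t)$ by $\tilde\kappa=P(G)$. It is a real combination of convolution powers of the autocorrelation of $w$, and is supported in $|t|\le(2q+1)(T_0+t_s)\le h/2$. Since $2q+2\ge M+1$, every polynomial of degree at most $M$ satisfies

$$
\int\kappa(t-t')p(t)\,dt=p(t'),\qquad \int\kappa(t-t')p(t)e^{i\nu_kt}dt=0\quad(k\ne b). \tag{B3}
$$

Both $\max|\kappa|$ and $\|\kappa\|^2$ are at most $\int P(G)\,d\nu/2\pi\le2\|w\|^2\le2/T_0$. It follows that $\int|\kappa|\,dt\le\sqrt h\,\|\kappa\|\le\sqrt{8(M+1)}$.

**Weights for ion 2.** Let $L=4M^2$. For a real polynomial $p$ of degree at most $M$, let $H=\max_{[0,L]}|p|$. Markov's polynomial inequality gives $|p'|\le2M^2H/L=H/2$ on $[0,L]$.

Every point of this interval is within distance 1 of an integer in $\{1,\dots,L\}$. Hence $|p(0)|\le H\le2\max_{1\le l\le L}|p(l)|$, an estimate of the type used in Ref. [19]. By the Hahn-Banach theorem, there are real weights $c_l$, independent of $p$, such that

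$$
p(0)=\sum_{l=1}^Lc_l\,p(l),\qquad \sum_l|c_l|\le2. \tag{B4}
$$

**Weights for ion 1.** The central difference of order $2q+2$ annihilates $p$. Therefore

$$
p(0)=\sum_{l=1}^{q+1}d_l\,[p(l)+p(-l)],\qquad d_l=(-1)^{l+1}\binom{2q+2}{q+1+l}\Big/\binom{2q+2}{q+1}, \tag{B5}
$$

with $|d_l|\le1$.

**Assembly.** We choose

$$
w_3(t)=-\kappa(t),\qquad w_2(t)=-w_4(-t)=\sum_{l=1}^Lc_l\,\kappa(t+lh),
$$

$$
w_1(t)=w_5(-t)=\sum_{l=1}^{q+1}d_l\,\kappa\big(t+l(L+1)h\big).
$$

These segments are consecutive, and no two kicks overlap. Since $\kappa$ is even, Eqs. (B3)–(B5) imply Eq. (17).

All envelopes are bounded by $4/T_0$, so $|g_j|\le\sqrt{8\pi}/(\bar\eta T_0)\le\Omega$. The absolute weights in each of the four envelopes defining $\Lambda$ sum to at most $M+2$, which gives the stated bound on $\Lambda$. The total length is

$$
\tau=[2(q+1)(L+1)+1]\,h\le4(M+1)^3h.
$$

This proves Eq. (19).

## APPENDIX C: OPTIMALITY OF ORTHOGONAL GATES

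**Result 3(a).** The shared pulse has $K=2\dot\alpha_1(t)\dot\alpha_1^*(t')$. The split pulse has

$$
K_{\rm split}=2i\left[\dot y(t)\dot x(t')-\dot x(t)\dot y(t')\right]=i\operatorname{Im}K.
$$

Equation (2) then gives

$$
\Theta_{\rm split}[\varphi]=\iint_{t>t'}\operatorname{Im}K\,\cos[\varphi(t)-\varphi(t')]=\tfrac12\left(\Theta[\varphi]+\Theta[-\varphi]\right). \tag{C1}
$$

Let $X=\int\dot xe^{i\varphi}dt$ and $Y=\int\dot ye^{i\varphi}dt$. Under noise $\pm\varphi$, the shared pulse has $\sum_j|\beta_j|^2=2|X\pm iY|^2$. The average of these two values is $2|X|^2+2|Y|^2$, which is the value for the split pulse. The mean displacement errors are thus equal.

For the angle errors, put $a_\pm=\Theta[\pm\varphi]-\pi/4$ and average the identity

$$
\tfrac14(a_++a_-)^2=\tfrac12(a_+^2+a_-^2)-\tfrac14(a_+-a_-)^2.
$$

This gives Eq. (22).

**Result 3(b).** We use a rotation argument familiar from rank-one decompositions [20]. Write $\alpha_j=x_j+iy_j$, and consider the two closed, orthogonal pulses $(x_1,iy_2)$ and $(iy_1,x_2)$.

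The angle $\Theta=2\int(x_1\dot y_2-y_1\dot x_2)dt$ and the squared area $A^2$ are sums of their values on these two pulses. So is the leading-order displacement error, because $\beta_j=-i\int\delta\,\alpha_j\,dt$ to first order and $\delta$ is real.

Multiplying both $\alpha_j$ by $e^{i\psi}$ leaves all three totals unchanged. At $\psi=\pi/2$ it exchanges the two pulses, up to a common phase. The difference between the first pulse's share of $\Theta$ and its share of $A^2$ therefore has opposite values at $\psi=0$ and $\pi/2$, and it vanishes at some $\psi$.

At that $\psi$, each pulse carries the same fraction of $\Theta$ as of $A^2$. A pulse with fraction zero is the zero pulse. Hence some pulse with fraction $\lambda>0$ carries at most a fraction $\lambda$ of the mean displacement error. Multiplying it by $\lambda^{-1/2}$ gives the required gate.

**Equation (23).** By the preceding argument, we may take $\alpha_1=\operatorname{Re}z$ and $\alpha_2=i\operatorname{Im}z$, with $z(0)=z(\tau)=0$. The white-noise error is $(2\bar n+1)\Gamma Q$, where $Q=\|z\|^2$. The constraints are $\operatorname{Im}\int z^*\dot z\,dt=\pi/4$ and $\|\dot z\|^2=A^2/(2\tau)$.

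Let $r=ze^{-i\pi t/(4Q)}$. Wirtinger's inequality gives

$$
\frac{A^2}{2\tau}-\frac{\pi^2}{16Q}=\|\dot r\|^2\ge\frac{\pi^2}{\tau^2}Q.
$$

Solving this quadratic inequality gives $A\ge\pi$ and $Q\ge Q_*$. Equality holds for $r\propto\sin(\pi t/\tau)$, which is Eq. (24).

## APPENDIX D: COST OF STATIC ROBUSTNESS

### 1. Lower bounds

Let $u_j=\dot\alpha_j$, $(Vu)(t)=\int_0^tu\,dt'$, and $(u,v)=\int u^*v\,dt$. In the orthonormal Legendre basis $e_l$ on $[0,\tau]$, $V$ is tridiagonal. For $l\ge1$,

$$
Ve_l=\gamma_le_{l+1}-\gamma_{l-1}e_{l-1},\qquad \gamma_l=\frac{\tau}{2\sqrt{(2l+1)(2l+3)}}. \tag{D1}
$$

The condition $\beta_j=O(\delta^{M+1})$ says that $u_j$ has components only at $l\ge M+1$.

Expanding $e^{i\delta(t-t')}$ in Eq. (2), the coefficient of $\delta^{n-1}$ in $\Theta$ is

$$
-\operatorname{Re}\left[(u_1,(-iV)^nu_2)+(u_2,(-iV)^nu_1)\right].
$$

Let $J$ be the compression of $-iV$ to $l\ge M/2+1$. It is Hermitian, with $\|J\|\le2\gamma_{M/2+1}\le\tau/(M+3)$.

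Going from $l\ge M+1$ to $l\le M/2$ and back takes at least $M+2$ applications of $V$. For $n\le M+1$ we may therefore replace $-iV$ by $J$. Robustness then reads

$$
-2\operatorname{Re}(u_1,Ju_2)=\Theta(0),\qquad \operatorname{Re}(u_1,J^nu_2)=0\quad(2\le n\le M+1). \tag{D2}
$$

The Chebyshev polynomial of odd degree $M+1$ is bounded by 1 on $[-1,1]$. It has no constant term, and its linear coefficient is $\pm(M+1)$. Evaluating it on the operator $(M+3)J/\tau$ and using Eq. (D2) gives

$$
\frac{(M+1)(M+3)}{\tau}\,|\Theta(0)|\le2\|u_1\|\|u_2\|\le\frac{A^2}{2\tau}. \tag{D3}
$$

This is the lower bound in Eq. (25).

In a chain, the first inequality applies to each mode's contribution to the angle, with $2\|u_1\|\|u_2\|\le|\eta_{k1}\eta_{k2}|\Omega^2\tau/2$. Summing over modes gives Eq. (26).

Without the angle conditions, we compress to $l\ge M+1$ instead. Then $\|J\|\le\tau/(2M+3)$, and $\pi/4\le\|J\|A^2/(2\tau)$ gives $A^2\ge\pi(M+3/2)$.

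### 2. Upper bounds

A shared pulse with $\dot\alpha_j=u$ has the static angle

$$
\theta_u(\delta)=2\operatorname{Im}\int_0^\tau C_u(\xi)e^{i\delta\xi}d\xi,\qquad C_u(\xi)=\int u(t+\xi)u^*(t)\,dt. \tag{D4}
$$

Since $\tilde C_u=|\tilde u|^2$, the angle is linear in $|\tilde u|^2$.

Take $v=(e_{M+1}+ie_{M+2})/\sqrt2$. Then $\tilde v=O(\nu^{M+1})$, and Eq. (D1) gives

$$
\theta_0\equiv\theta_v(0)=2\gamma_{M+1}\ge\frac{\tau}{2M+4}.
$$

Rescaling $v$ to angle $\pi/4$ gives $A^2=\pi\tau/\theta_0\le2\pi(M+2)$. This is the displacement-only upper bound.

To flatten the angle, we combine compressed copies of $v$, a form of well-conditioned Richardson extrapolation (compare Ref. [21]). For $0<z\le1$, let $v_z(t)=z^{-1/2}v(t/z)$ and $v_{-z}=v_z^*$. These have unit norm and support in $[0,\tau]$. For either sign of $z$, Eq. (D4) gives $\theta_{v_z}(\delta)=z\,\theta_v(z\delta)$.

Set $n=M+1$. The interpolation formula of M. Riesz [22] states that every trigonometric polynomial $p$ of degree at most $n$ obeys

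$$
p'(0)=\sum_{l=1}^{2n}(-1)^{l+1}\lambda_l\,p(\vartheta_l),\qquad \vartheta_l=\frac{(2l-1)\pi}{2n},\qquad \lambda_l=\frac1{4n\sin^2(\vartheta_l/2)},
$$

where $\sum_l\lambda_l=n$. Put $z_l=(-1)^{l+1}\sin\vartheta_l$, which is nonzero. Applying the formula to odd powers of $\sin\vartheta$ gives

$$
\sum_l\lambda_lz_l=1,\qquad \sum_l\lambda_lz_l^a=0\quad(a=3,5,\dots,M+1). \tag{D5}
$$

We now merge the copies into a single pulse of length $\tau$. By the factorization theorem for functions of exponential type (Ref. [17], Sec. 7.5, together with the Paley-Wiener theorem), a nonnegative integrable function whose Fourier transform is supported in $[-\tau,\tau]$ equals $|\tilde u|^2$ for some $u\in L^2[0,\tau]$. We may therefore choose $u$ with

$$
|\tilde u|^2=\frac{\pi}{4\theta_0}\sum_l\lambda_l|\tilde v_{z_l}|^2.
$$

This pulse has $\tilde u=O(\nu^{M+1})$, so the moments of its real and imaginary parts vanish through order $M$. It also has

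$$
\|u\|^2=\frac{\pi(M+1)}{4\theta_0},\qquad \theta_u(\delta)=\frac\pi{4\theta_0}\sum_l\lambda_lz_l\,\theta_v(z_l\delta).
$$

By Eq. (D5), the even part of $\theta_u$ is $\pi/4+O(\delta^{M+2})$. By Eq. (C1), splitting the pulse keeps exactly this even part. The split pulse is thus an orthogonal gate, robust to order $M$, with

$$
A^2=4\tau\|u\|^2\le2\pi(M+1)(M+2).
$$

This completes the proof of Result 4.
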